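# The speed law of a general reaction-diffusion Stefan model determines its kinetics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study sharp-fronted travelling waves of $\partial_tu=R(u)+\partial_x[D(u)\partial_xu]$ whose edge obeys a Stefan-like condition with parameter $\kappa$. The relationship between $\kappa$ and the wavespeed $c$ depends only on the product $RD$, and has so far been described by bounds and approximations. We prove that it determines $RD$ completely, within a class containing pulled, pushed, degenerate and singular kinetics. When $RD$ is positive and finite at $u=0$, we also replace the leading-order fast-wave approximation by a Laplace representation with exponentially small error. In that case we find the exact exponential order at which two speed laws differ.

## 1 Introduction

Reaction-diffusion equations are a standard description of invasion in ecology and cell biology [2], and the speed of a travelling wave is often their most easily measured prediction. In the classical setting the selected speed is a single number, which says little about the underlying mechanism. For instance, all Fisher-KPP reactions with the same low-density growth rate select the same speed.

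When the edge of the front obeys a Stefan-like condition, each Stefan parameter $\kappa$ selects its own wavespeed $c$ [3–6]. The model then predicts a whole curve $\kappa(c)$, which we call the *speed law*. Fadai [1] formulated this Reaction-Diffusion-Stefan (RDS) model for general $R$ and $D$, and gave conditions under which the range $[0,c^*)$ of wavespeeds is unbounded. That work also approximated the speed law formally, to two terms for $c\ll1$ and to leading order for $\kappa\gg1$. Variational characterisations and bounds have since been developed [7–9]. These results leave open how much of $RD$ the speed law contains. Reaction terms are known to be determined by measurements of the solution itself [10, 11], but we know of no such theorem based on wavespeeds alone.

In this work, we determine how the speed law depends on $RD$. When $RD$ is positive and finite at $u=0$, we represent $\kappa(c)$ for $c\gg1$ beyond all algebraic orders (Theorem 1). We then show that the term of order $e^{-ac^2}$ records $RD$ at the concentration where $\int_0^u ds/(RD)=a$ (Theorem 2). Our main result is that the wavespeeds on any interval of Stefan parameters, however short, determine $RD$ on all of $(0,1)$, whether $c^*$ is finite or infinite (Theorem 3). The fast-wave analysis adapts Simon's approach to inverse spectral theory [12] to a nonlinear equation. For finite $c^*$ we use two classical tools, holonomy and Poincaré linearisation [13].

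## 2 Travelling waves in the Reaction-Diffusion-Stefan model

The RDS model on $x<L(t)$ is
$$
\begin{aligned}
&\partial_tu=R(u)+\partial_x[D(u)\partial_xu],\qquad u(-\infty,t)=1,\qquad u(L(t),t)=0,\\
&\frac{dL}{dt}=-\kappa D(u)\partial_xu\big|_{x\to L(t)^-}.
\end{aligned}\tag{1}
$$
We take $D$ continuous and positive on $(0,1]$ and integrable at $0$. We call $f=RD$ the *kinetics*.

Throughout, $f$ is assumed *admissible*. This means that $f$ is positive and locally absolutely continuous on $(0,1)$, that $f\sim\beta(1-u)^\gamma$ as $u\to1^-$ with $\beta>0$ and $\gamma\ge0$, and that one of the following holds.

* **Type I.** $f$ is absolutely continuous up to $u=0$, and $f(0)>0$.
* **Type II.** For small $u$, $f$ is an absolutely convergent series $\sum_{n\ge0}b_nu^{q_n}$, with $b_0>0$ and $-1<q_0<q_1<\cdots\to\infty$. If $q_0=1$, the exponents are integers.

Type II includes every $f$ that is analytic at $u=0$. A type II function with $q_0=0$ is also of type I. No analyticity is required away from $u=0$.

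For a decreasing wave $u(z)$ with $z=x-L(0)-ct$, we regard the flux $P=-D(u)\,du/dz$ as a function of $u$. It is $-Q$ in the notation of [1], and satisfies
$$
\frac{dP}{du}=c-\frac{f(u)}{P},\qquad P(1;c)=0,\qquad p(c):=P(0;c)=\frac c\kappa. \tag{2}
$$
The profile is $z=-\int_0^uD/P\,ds$. As in [1], it is continued by $u=1$ if it reaches this value at finite $z$.

### 2.1 The trajectory $P(u)$ and the range of wavespeeds

The facts in this subsection are standard [4, 14], and we include their short proofs. The function $Y=P^2/2$ solves
$$-Y'=f-c\sqrt{2\max(Y,0)},\qquad Y(1)=0.$$
The right-hand side is continuous and non-increasing in both $Y$ and $c\ge0$. Hence there is a unique solution on $[0,1]$, which is continuous and non-increasing in $c$. It is positive on $(0,1)$, because $Y'<0$ wherever $Y\le0$. In particular, $P$ is bounded uniformly in $c$ by $P(u;0)=(2\int_u^1f)^{1/2}$.

Let $c^*=\sup\{c:p(c)>0\}$. Then $\kappa(c)=c/p(c)$ is an increasing bijection from $[0,c^*)$ onto $[0,\infty)$.

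If $p(c)=0$, then (2) gives $P\le cu$, and so $\int_0^uf\le c^2u^2/2$. Thus $c^*=\infty$ for type I, and for type II with $q_0<1$.

If $q_0\ge1$, then $f\le Cu$ for some $C$. For $c>2\sqrt C$ the trajectory cannot cross the line $P=\sqrt C\,u$ as $u$ decreases, so $c^*<\infty$. In this case we put $\alpha=f'(0)$. The inequality $-u(P/u)'\ge2\sqrt{f/u}-c$ makes $P/u$ unbounded when $c<2\sqrt\alpha$. Therefore $c^*\ge2\sqrt\alpha$.

### 2.2 Comparing two trajectories

Let $P_1,P_2$ solve the differential equation in (2), with the same $c$ and with kinetics $f_1,f_2$. The difference $w=(P_1^2-P_2^2)/2$ satisfies $w'=2cw/(P_1+P_2)-(f_1-f_2)$. If both solutions are positive on $[u,u_1]$, it follows that
$$
\begin{aligned}
w(u)&=K(u,u_1)\,w(u_1)+\int_u^{u_1}K(u,s)\,(f_1-f_2)(s)\,ds,\\
K(u,s)&=\exp\Big(-\int_u^s\frac{2c\,du'}{P_1+P_2}\Big).
\end{aligned}\tag{3}
$$

## 3 Continuing the speed law from small wavespeeds

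We first show that the trajectory is analytic in $c$. Only the singular endpoint $u=1$ needs attention.

Fix $c_0>0$, and put $P_0=P(\cdot\,;c_0)$ and $s=1-u$. Since $P_0$ decreases in $s$ wherever $c_0P_0>f$, we have $c_0P_0(u)\le\sup_{[u,1)}f$. Hence $r=P_0/f$ satisfies $c_0r\le3/2$ on some interval $0<s\le s_1$. Writing $P=P_0e^\chi$ and $\varphi=f/P_0^2$ turns (2) into
$$
\frac{d\chi}{ds}+\varphi\,(2-c_0r)\chi=\varphi\,G,\qquad G=e^{-2\chi}-1-r(ce^{-\chi}-c_0)+(2-c_0r)\chi .
$$
We solve this in the form
$$
\chi(s)=\int_0^s\exp\Big(-\int_{s'}^s\varphi\,(2-c_0r)\Big)\varphi(s')\,G\,ds'. \tag{4}
$$
The kernel multiplying $G$ has integral at most $2$. Also $G=O(|\chi|^2+|c-c_0|)$ and $\partial_\chi G=O(|\chi|+|c-c_0|)$, uniformly in $s$. For complex $c$ near $c_0$, (4) is therefore a contraction on small bounded functions, and its fixed point is holomorphic in $c$. For real $c\ge0$, uniqueness shows that $P_0e^\chi=P(\cdot\,;c)$.

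Analyticity then propagates to smaller $u$ as long as $P>0$. The same argument works at $c_0=0$ when $\gamma\le1$, because $r=O(s^{(1-\gamma)/2})$ is then bounded. We have proved the following.

**Lemma 1.** *For each $u\in(0,1)$, $P(u;c)$ is real-analytic on $c>0$. The speed law is real-analytic on $(0,c^*)$, and also at $c=0$ if $\gamma\le1$.*

Suppose that two kinetics give the same wavespeeds on a set of Stefan parameters with an accumulation point in $(0,\infty)$. By Lemma 1, their speed laws agree up to the smaller critical wavespeed. Each law is unbounded only at its own critical wavespeed, so
$$
c_1^*=c_2^*=c^*,\qquad p_1(c)=p_2(c)\quad\text{for }0<c<c^*. \tag{5}
$$
If both kinetics have $\gamma\le1$, then (5) also follows from equality of the Taylor series of $\kappa_1$ and $\kappa_2$ at $c=0$.

## 4 Recovering the kinetics from travelling waves with $\kappa\gg1$

We now show that (5) implies $f_1\equiv f_2$. Sections 4.1 and 4.2 treat fast waves. Sections 4.3 and 4.4 recover $f$ near $u=0$ when $c^*$ is finite, and Section 4.5 combines the two regimes.

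### 4.1 Representing the trajectory for $c\gg1$

Fix a base point $u_0\in[0,1)$, with $u_0=0$ allowed only for type I. Define
$$
X=\int_{u_0}^u\frac{ds}{f(s)},\qquad T=\int_{u_0}^1\frac{ds}{f(s)}\le\infty,\qquad h(X)=f'(u)=\frac{d\log f}{dX}.
$$
Then $h\in L^1_{\rm loc}[0,T)$. Together with $f(u_0)$, it determines $f$ through $f=f(u_0)\exp\int_0^Xh$ and $du/dX=f$.

The scaled flux $y=cP/f$ satisfies $y_X=c^2(1-1/y)-hy$. The explicit solution for constant kinetics in [1] suggests the variable $v=(y-1)e^{y-1}$. Thus $y=1+W(v)$, where $W$ is the principal Lambert function, and
$$
\frac{dv}{dX}=c^2v-h(X)N(v),\qquad N(v)=[1+W(v)]^2e^{W(v)}. \tag{6}
$$
The series $N=1+\sum_{n\ge1}N_nv^n=1+3v+\cdots$ converges for $|v|<1/e$.

We construct a solution of (6) as a Laplace transform. For $\nu\ge0$, let $\mathcal B$ be the convolution algebra on $(0,\infty)$ with norm $\|A\|=\int_0^\infty|A|e^{-\nu t}dt$. On the ball $\|A\|\le1/4$, the map $\mathcal N[A]=\sum_{n\ge1}N_nA^{*n}$ has Lipschitz constant $\Lambda=\sum n|N_n|4^{1-n}\ge3$.

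Fix $a<T$ and set $h=0$ beyond $a$. Choose $\nu$ so that
$$
\sup_X\|h(X+\cdot)\|\le\delta:=\frac1{8\Lambda},
$$
which is possible because $h\in L^1(0,a)$. Consider the equation
$$
A(X,t)=h(X+t)+\int_0^th(X+s)\,\mathcal N[A(X+s,\cdot)](t-s)\,ds. \tag{7}
$$
Translation by $s$ has norm $e^{-\nu s}$ on $\mathcal B$. The right-hand side of (7) therefore maps the ball of radius $2\delta$ in $C([0,a];\mathcal B)$ into itself, with Lipschitz constant at most $\Lambda\delta=1/8$. Iteration gives a unique solution in this ball.

For $c^2\ge\nu$, the transform $\tilde v(X)=\int_0^\infty A(X,t)e^{-c^2t}dt$ satisfies $|\tilde v|\le1/4$ and
$$
\tilde v(X)=\int_0^{a-X}e^{-c^2s}h(X+s)N(\tilde v(X+s))\,ds. \tag{8}
$$
Hence $\tilde v$ solves (6), and it tends to zero uniformly as $c\to\infty$. It gives a positive solution $\tilde P=f[1+W(\tilde v)]/c$ of the differential equation in (2) on $[u_0,u_a]$, where $X(u_a)=a$.

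We compare $\tilde P$ with the true trajectory $P$ by applying (3) twice. First, $P+\tilde P$ is bounded, so $P-\tilde P$ is exponentially small in $c$ on compact subsets of $[u_0,u_a)$. Since $a<T$ is arbitrary,
$$
cP/f\to1\quad\text{uniformly on compact subsets of }[u_0,1). \tag{9}
$$
Second, (9) gives $K(u_0,u_a)=e^{-c^2(a+o(1))}$. The part $t>a$ of the Laplace integral is $O(e^{-ac^2})$. Consequently, for every $\varepsilon>0$,
$$
v(0)=\int_0^aA(0,t)e^{-c^2t}dt+O\big(e^{-(a-\varepsilon)c^2}\big). \tag{10}
$$

We also need the following fact from [12, Appendix 2].

**(L)** *If $B\in L^1(0,a)$ and $\int_0^aBe^{-\lambda t}dt=O(e^{-(a-\varepsilon)\lambda})$ as $\lambda\to+\infty$ for every $\varepsilon>0$, then $B=0$ almost everywhere.*

Indeed, for $a'<a$ the function $e^{a'\lambda}\int_0^{a'}Be^{-\lambda t}dt$ is entire of exponential type. It is bounded on the positive real axis and on $\operatorname{Re}\lambda\le0$. By the Phragmén–Lindelöf and Liouville theorems it is constant, and it vanishes as $\lambda\to-\infty$.

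By (L) and (10), the function $A(t)=A(0,t)$ on $(0,a)$ does not depend on $\nu$ or on the truncation point. Taking $u_0=0$ gives our first result.

**Theorem 1.** *Let $f$ be of type I and $T=\int_0^1du/f$. There is a unique $A\in L^1_{\rm loc}[0,T)$, obtained by iterating (7), such that for all $a<T$ and $\varepsilon>0$,*
$$
\kappa(c)=\frac{c^2}{f(0)[1+W(v)]},\qquad v=\int_0^aA(t)e^{-c^2t}dt+O\big(e^{-(a-\varepsilon)c^2}\big),\qquad c\to\infty .
$$

### 4.2 Recovering the kinetics for $c\gg1$

Consider two kinetics and a common base point $u_0$. Suppose that $P_1(u_0;c)-P_2(u_0;c)=O(e^{-a_0c^2})$ for some $a_0>0$. By (9), $f_1(u_0)=f_2(u_0)$.

Choose $a<\min(a_0,T_1,T_2)$ so small that $\|h_j\|_{L^1(0,a)}\le\delta$ for $j=1,2$. We may then take $\nu=0$. By (10) and (L), $A_1(0,t)=A_2(0,t)$ for almost every $t<a$.

Put $H=\|h_1-h_2\|_{L^1(0,a)}$ and $d=\sup_X\|A_1(X,\cdot)-A_2(X,\cdot)\|$. The integral terms in the two versions of (7) differ in norm by at most
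$$2\Lambda\delta H+\Lambda\delta d=\frac H4+\frac d8.$$
Hence $d\le5H/4+d/8$, so $d\le10H/7$, and the integral terms differ by at most $3H/7$. Setting $X=0$ in (7) gives
$$
H\le2\int_0^a|A_1(0,t)-A_2(0,t)|\,dt=0 .
$$
Since $h$ and $f(u_0)$ determine $f$, we have proved a local uniqueness statement.

**Lemma 2.** *Let $u_0\in(0,1)$, or let $u_0=0$ with both kinetics of type I. If $P_1(u_0;c)-P_2(u_0;c)=O(e^{-a_0c^2})$ for some $a_0>0$, then $f_1=f_2$ on a right neighbourhood of $u_0$.*

Now let $f_1\not\equiv f_2$ be of type I, and let $u^\sharp=\inf\{u:f_1(u)\ne f_2(u)\}$. Since $w$ is bounded and $|P_1-P_2|\le\sqrt{2|w|}$, Lemma 2 gives
$$\limsup_{c\to\infty}c^{-2}\log|w(u^\sharp)|=0.$$
By (3) and (9), $w(0)=w(u^\sharp)\exp\{-c^2[\int_0^{u^\sharp}du/f_1+o(1)]\}$. Finally,
$$\kappa_1-\kappa_2=-\frac{2c\,w(0)}{p_1p_2(p_1+p_2)},\qquad p_j\sim \frac{f_j(0)}c.$$
Together these give an analogue of the local Borg–Marchenko theorem of [12].

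**Theorem 2.** *If $f_1\not\equiv f_2$ are of type I and $u^\sharp=\inf\{u:f_1(u)\ne f_2(u)\}$, then*
$$
\limsup_{c\to\infty}\frac{\log|\kappa_1(c)-\kappa_2(c)|}{c^2}=-\int_0^{u^\sharp}\frac{du}{f_1(u)} .
$$

### 4.3 Recovering the leading-edge kinetics when $c^*>2\sqrt\alpha$

Here $q_0\ge1$ and $c^*>2\sqrt\alpha$. This covers pushed fronts and all degenerate kinetics, for which $\alpha=0$. We will continue $p(c)$ analytically once around $c^*$. For $c$ near $c^*$, set
$$
\lambda_\pm=\frac{c\pm\sqrt{c^2-4\alpha}}2,\qquad\theta(c)=\frac{\lambda_+}{\lambda_+-\lambda_-}.
$$
For small $|u|$, the function $g=f/u$ extends holomorphically to the Riemann surface of $\log u$. There it satisfies $g=\alpha+O(|u|^\rho)$ for some $\rho>0$. With $m=u/P$, equation (2) takes the two equivalent forms
$$
u\frac{dm}{du}=m\Delta,\qquad\frac{d\log P}{dm}=\frac{c-gm}{\Delta},\qquad\Delta=1-cm+g(u)m^2, \tag{11}
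$$
where $u=mP$ in the second.

**The separatrix.** With $m=1/\lambda_++n$, the first form reads $un'+n/\theta=G(u,n)$. Here $G=O(|u|^\rho+|n|^2)$ and $\partial_nG=O(|u|^\rho+|n|)$. For small $|u|$, the map
$$n\mapsto\int_0^1t^{1/\theta-1}G(tu,n(tu))\,dt$$
is a contraction on holomorphic functions with $|n|\le C|u|^\rho$. It gives a solution $M(u;c)=1/\lambda_++O(|u|^\rho)$, holomorphic in $\log u$ and $c$.

For any other solution, $\eta=M-m$ satisfies
$$
\frac{d\log u}{d\log\eta}=-\theta(c)+O(|u|^\rho+|\eta|). \tag{12}
$$
The right-hand side is holomorphic in $(\log u,\eta,c)$ for small $|u|$ and $|\eta|$.

Fix a small $\varepsilon>0$. On our trajectory, the value of $\eta$ at $u=\varepsilon$ is
$$\zeta(c)=M(\varepsilon;c)-\varepsilon/P(\varepsilon;c),$$
which is analytic at $c^*$ by Lemma 1. The solution $P_s=u/M$ vanishes at $u=0$, and solutions cannot cross. Hence $\zeta>0$ for $c<c^*$.

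We claim that $\zeta(c^*)=0$. Otherwise $P>P_s$ at $c=c^*$, and
$$
u\frac{d}{du}\log(P-P_s)=gmM\le gM^2\to\lambda_-/\lambda_+<1\qquad(u\to0).
$$
Then $(P-P_s)/u\to\infty$, contradicting $P\le c^*u$. Moreover $\zeta'(c^*)<0$, because $\partial_cM<0$ for small $\varepsilon$ and $\partial_cP\le0$.

**Passage to the edge.** Let $\ell=\log(c^*-c)$ range over the half-strip $\operatorname{Re}\ell<-C$, $|\operatorname{Im}\ell|<3\pi$, with $C$ large. Then $\log\zeta=\ell+O(1)$.

Starting from $u=\varepsilon$, integrate (12) along the straight line from $\log\eta=\log\zeta$ to $\log\eta=\log\varepsilon$. This line is nearly horizontal, so $\log|u|$ decreases along it at rate at least $1/2$. The error in (12) is thus integrable, and we arrive with $\log u=\theta(c)\ell+O(1)$.

Next, integrate the second form of (11) along a straight line to $m=0$. On this line $u$ is small and $\Delta$ is bounded away from zero. For real $\ell$, these two steps follow the true trajectory. Therefore $\log p$ extends holomorphically to the half-strip, with $\log p=\theta(c)\ell+O(1)$. In particular,
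$$
p(c)\asymp(c^*-c)^{\theta(c^*)},\qquad c\to c^{*-}. \tag{13}
$$

**One circuit around $c^*$.** Take real $c<c^*$ and replace $\ell$ by $\ell+2\pi i$, which adds $2\pi i$ to $\log\zeta$. The solution of (12) exists along every ray from $\log\zeta+2\pi i$ to the vertical segment joining $\log\varepsilon+2\pi i$ and $\log\varepsilon$. We may therefore replace the straight path by a horizontal path followed by this segment.

Since (12) is single-valued in $\eta$, the horizontal part retraces the real trajectory. The remainder runs once clockwise around $|\eta|=\varepsilon$ and then to $m=0$, with $u=O(p)$ throughout.

Let $\mathcal C$ be the loop that runs along the real $m$-axis from $0$ to $1/\lambda_+(c^*)-\varepsilon$, circles $1/\lambda_+(c^*)$ clockwise, and returns to $0$. Let $\mathcal H(p;c)$ be the final value of $P$ when the second form of (11) is integrated along $\mathcal C$ from $P=p$.

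Precede the remainder described above by the real trajectory from $m=0$ to $\eta=\varepsilon$. The resulting path in the $m$-plane tends to $\mathcal C$ as $c\to c^*$. It can be deformed to $\mathcal C$, because $\Delta\ne0$ nearby. Hence
$$
\log p\,\big|_{\ell+2\pi i}=\log\mathcal H(p(c);c). \tag{14}
$$
Along $\mathcal C$ we have $P=pE(m)[1+O(p^\rho)]$, where
$$E=(1-\lambda_+m)^{-\theta}(1-\lambda_-m)^{\theta-1}$$
is the solution for $g\equiv\alpha$. Thus $\mathcal H=e^{2\pi i\theta}p\,[1+O(p^\rho)]$.

**Comparing two kinetics.** Let $f_1,f_2$ satisfy (5) and have the same $\alpha$. Suppose they do not agree near $u=0$. Then $f_1-f_2\sim bu^k$ with $b\ne0$ and $k>1$, uniformly in $\arg u$. By (5) and (14),
$$
\log\mathcal H_1(p(c);c)=\log\mathcal H_2(p(c);c)\qquad\text{for }c<c^*\text{ near }c^*. \tag{15}
$$
At equal $(m,P)$, the right-hand sides of the second form of (11) differ by $-m(g_1-g_2)/(\Delta_1\Delta_2)$. Their derivatives with respect to $\log P$ are $O(p^\rho)$. Gronwall's inequality therefore gives, uniformly for $c$ near $c^*$ as $p\to0$,
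$$
\begin{aligned}
\log\mathcal H_1-\log\mathcal H_2&=-bp^{k-1}[I(c)+o(1)],\\
I(c)&=\int_{\mathcal C}\frac{m^kE^{k-1}\,dm}{(1-cm+\alpha m^2)^2}.
\end{aligned}\tag{16}
$$
Put $\mu=(k-1)\theta$ and $t=(\lambda_+-\lambda_-)m/(1-\lambda_-m)$. Then
$$
I=(\lambda_+-\lambda_-)^{-k-1}\oint t^k(1-t)^{-\mu-2}[1+(\theta-1)t]\,dt ,
$$
where the loop starts at $0$ and circles $1$ clockwise. On this loop, $\oint t^{x-1}(1-t)^{y-1}dt=(1-e^{-2\pi iy})\mathrm B(x,y)$. The reflection formula for $\Gamma$ now gives, for real $c$,
$$
|I(c)|=\frac{2\pi(2\theta-1)\,\Gamma(k+1)}{(\lambda_+-\lambda_-)^{k+1}\,\Gamma(\mu+2)\,|\Gamma(k+1-\mu)|}. \tag{17}
$$

If $\alpha=0$, then $\theta=1$ and $|I|=2\pi/c^{k+1}\ne0$. In this case (16) contradicts (15).

If $\alpha>0$, then $I(c^*)$ may vanish. However, $\theta'=-2\alpha(c^2-4\alpha)^{-3/2}\ne0$, so (17) shows that $I\not\equiv0$. Both kinetics are now analytic at $u=0$. Hence $\mathcal H_1-\mathcal H_2$ is holomorphic near $(p,c)=(0,c^*)$ and is not identically zero. By (15), the curve $(p(c),c)$ lies in its zero set.

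The Weierstrass preparation and Puiseux theorems then show that $p(c)$ is a convergent power series in $(c^*-c)^{1/n}$ for some integer $n\ge1$. By the identity theorem, $p|_{\ell+2\pi i}=\mathcal H_1(p;c)$ holds for all $\ell$ with large negative real part. Applying this relation $n$ times returns $p$ to itself, so
$$
e^{2\pi in\theta(c)}=1+O(p(c))=1+o(c^*-c).
$$
The last step uses (13) and $\theta(c^*)>1$. This forces $\theta'(c^*)=0$, a contradiction. Hence $f_1=f_2$ near $u=0$.

### 4.4 Recovering the leading-edge kinetics when $c^*=2\sqrt\alpha$

This case includes the Fisher-Stefan model. Since $c^*>0$, we have $\alpha>0$, so $f$ is analytic at $u=0$. Write $\lambda_0=\sqrt\alpha$. The trajectory is an orbit of
$$
\frac{du}{d\tau}=P,\qquad\frac{dP}{d\tau}=cP-f(u),\qquad\text{with linear part }\ \mathbb J=\begin{bmatrix}0&1\\-\alpha&c\end{bmatrix}.
$$

**Linearisation.** For complex $c$ near $c^*$, both eigenvalues of $\mathbb J$ are near $\lambda_0$. For $\tau\le0$, we therefore have $\|e^{-\tau\mathbb J}\|\le Ce^{-1.1\lambda_0\tau}$. Orbits with small initial data $\mathbf u_0$ are $O(|\mathbf u_0|e^{0.9\lambda_0\tau})$. It follows that
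$$
\Xi(\mathbf u_0)=\lim_{\tau\to-\infty}e^{-\tau\mathbb J}\binom{u}{P}=\mathbf u_0+\int_{-\infty}^0e^{-\tau\mathbb J}\binom01[f(u)-\alpha u]\,d\tau \tag{18}
$$
converges and is holomorphic in $(\mathbf u_0,c)$. It satisfies $\Xi=\mathbf u_0+O(|\mathbf u_0|^2)$, and it carries orbits to solutions $(U,V)$ of the linear system.

For real $c<c^*$, put $\omega=\sqrt{\alpha-c^2/4}$, $\lambda=c/2+i\omega$ and $Z=V-\lambda U$. Since $dZ/d\tau=\bar\lambda Z$, the quantity
$$
\Psi=\omega^{-1}\operatorname{Im}(\lambda\log Z)=\log|Z|+\frac c{2\omega}\arg Z
$$
is constant on the part of the trajectory with $0\le u\le\varepsilon$. We evaluate it at both ends.

At the edge, $(U,V)=(0,p)+O(p^2)$, and we take the principal logarithm. There
$$
\begin{aligned}
\Psi&=\log V+\psi(U/V),\\
\psi(r)&=\tfrac12\log(1-cr+\alpha r^2)-\frac c{2\omega}\arctan\frac{\omega r}{1-cr/2}.
\end{aligned}\tag{19}
$$
The function $\psi$ is smooth uniformly in $\omega$, with $\psi(0)=0$ and $\psi'(0)=-c$. Thus $\Psi=\log p+O(p)$.

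At $u=\varepsilon$, Lemma 1 shows that $U$ and $V$ are even analytic functions of $\omega$. Also $U>0$ if $\varepsilon$ is small. Hence $Z=V-cU/2-i\omega U$ equals $\omega^nZ_0(\omega)$, with $Z_0$ analytic, $Z_0(0)\ne0$ and $n\in\{0,1\}$. If $n=1$, then $Z_0(0)$ is purely imaginary. The branch of $\log Z$ varies continuously with $\omega>0$, so
$$
\Psi=n\log\omega+\frac{B(\omega)}\omega,\qquad B\text{ real-analytic at }0,\qquad B(0)=\frac{c^*}2\arg Z_0(0). \tag{20}
$$
If $n=1$, then $B(0)\ne0$. If $n=0$ and $B(0)=0$, then $\Psi$ is bounded, which is impossible because $p\to0$. Therefore $B(0)<0$ and
$$
\log p(c)\sim B(0)/\omega,\qquad c\to c^{*-}. \tag{21}
$$

**Comparing two kinetics.** Let $f_1,f_2$ both belong to this case and satisfy (5). Suppose that $f_1-f_2\sim bu^k$, with $b\ne0$ and integer $k\ge2$.

The values at the edge give $\Psi_1-\Psi_2=O(p)$, which by (21) is smaller than every power of $\omega$. A function of the form $(n_1-n_2)\log\omega+(B_1-B_2)/\omega$ with this property vanishes identically. Hence $\Psi_1\equiv\Psi_2$.

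On the other hand, let $\phi(\tau)=e^{c\tau/2}\sin(\omega\tau)/\omega$. By Gronwall's inequality, the two backward orbits from $(0,p)$ have $u=p\phi+O(p^2e^{0.9\lambda_0\tau})$, and they differ by $O(p^ke^{0.9\lambda_0\tau})$. Equation (18) gives
$$
\Xi_1(0,p)-\Xi_2(0,p)=bp^k\int_{-\infty}^0\binom{\phi(-\tau)}{\phi'(-\tau)}\phi(\tau)^k\,d\tau+O(p^{k+1}).
$$
By (19), $\Psi_1-\Psi_2=[(V_1-V_2)-c(U_1-U_2)]/p+O(p^k)$. Since $\phi\to\tau e^{\lambda_0\tau}$ as $c\to c^*$, we obtain
$$
\frac{\Psi_1-\Psi_2}{bp^{k-1}}\to\int_{-\infty}^0\tau^k(1+\lambda_0\tau)e^{(k-1)\lambda_0\tau}d\tau=\frac{2(-1)^{k+1}k!}{(k-1)^{k+2}\lambda_0^{k+1}}\ne0 .
$$
This contradicts $\Psi_1\equiv\Psi_2$. Hence $f_1=f_2$ near $u=0$.

### 4.5 Recovering the kinetics on the whole interval

Let $f_1,f_2$ be any admissible kinetics satisfying (5). We first check that they agree near $u=0$.

Suppose that $c^*<\infty$. By (13) and (21), the limit of $\log p/\log(c^*-c)$ as $c\to c^{*-}$ equals $\theta(c^*)$ in the case of Section 4.3. It is infinite in the case of Section 4.4. Both kinetics therefore belong to the same case. They also have the same $\alpha$, namely $c^{*2}\theta(\theta-1)/(2\theta-1)^2$ in the first case and $c^{*2}/4$ in the second. The corresponding section now shows that they agree near $0$.

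Suppose instead that $c^*=\infty$. If both kinetics are of type I, Lemma 2 applies with $u_0=0$. Otherwise one of them is of type II with $q_0\ne0$. Then $f_1-f_2$ either vanishes near $0$ or has a strict sign there. If, say, $f_1>f_2$ on $(0,2\varepsilon]$, then (3) gives
$$
w(0)\ge K(0,\varepsilon)\Big[\int_0^\varepsilon(f_1-f_2)\,du-K(\varepsilon,2\varepsilon)|w(2\varepsilon)|\Big].
$$
The trajectories are bounded, so $K(\varepsilon,2\varepsilon)\to0$ as $c\to\infty$. Thus $w(0)>0$ for large $c$, contradicting (5).

In every case, $f_1=f_2$ on a maximal interval $(0,u^\sharp)$ with $u^\sharp>0$. Suppose that $u^\sharp<1$. By (3) and (5), $P_1(u^\sharp;c)=P_2(u^\sharp;c)$ for $c<c^*$. Lemma 1 extends this equality to all $c>0$, including wavespeeds at which no Stefan wave exists. Lemma 2 then gives $f_1=f_2$ beyond $u^\sharp$, a contradiction. With Section 3, this proves our main result.

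**Theorem 3.** *Let $R_1D_1$ and $R_2D_2$ be admissible. If the two RDS models have the same wavespeeds on a set of Stefan parameters with an accumulation point in $(0,\infty)$, then*
$$R_1D_1\equiv R_2D_2\quad\text{on }(0,1).$$
*If both kinetics have $\gamma\le1$, the same conclusion holds when the small-wavespeed Taylor series of their speed laws coincide.*

### 4.6 Comparison with explicit solutions and specific models

Let $f$ be of type I and $C^2$ near $0$. Two iterations of (8) give $v=h/c^2+(h_X+3h^2)/c^4+o(c^{-4})$ at $X=0$. Since $h_X=ff''$, Theorem 1 yields
$$
\kappa=\frac1{f(0)}\Big[c^2-f'(0)-\frac{f'(0)^2+f(0)f''(0)}{c^2}+o(c^{-2})\Big]. \tag{22}
$$
For $f=\beta(1-u)$, this matches the expansion of the exact law $\kappa=c(c+\sqrt{c^2+4\beta})/(2\beta)$ in [1]. For the oscillatory model $f=1+b\sin(u/\delta)$ of [1], it refines $\kappa\sim c^2$ to
$$\kappa=c^2-\frac b\delta-\frac{b^2}{\delta^2c^2}+o(c^{-2}).$$
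The fast-diffusion model of [1] has $f\equiv1$, so $T=1$ and $A=0$. Its exact solution has $v=-e^{-1-c^2}$. The error in Theorem 1 therefore cannot in general be pushed beyond the exponent $T$.

The Generalised Porous-Fisher kinetics $u^{r+1}(1-u)$ with $r>-1$, and the Newman kinetics $u^{\sigma+1}(1-u^\sigma)$ with $\sigma>0$, are of type II. Theorem 3 thus applies to every model family in [1]. In particular, no other admissible kinetics reproduce the Fisher-Stefan wavespeeds on any interval of $\kappa$.

Equations (13) and (21) show that the simple pole $\kappa\propto(c^*-c)^{-1}$ obtained in [1] occurs exactly when $\alpha=0$. For example, $f=u(1-u)(1+\sigma u)$ with $\sigma>2$ has $c^*=\sqrt{\sigma/2}+\sqrt{2/\sigma}$ [15], and so $\kappa\asymp(c^*-c)^{-\sigma/(\sigma-2)}$. These near-critical rates parallel known ones for fronts with a cut-off [16–18]. The new point is that the singularity at $c^*$ determines the whole expansion of $f$ at $u=0$.

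## 5 Conclusions

In this work, we have shown that the speed law of the RDS model determines any admissible product $R(u)D(u)$. For type I kinetics, the fast-wave law has a Laplace representation whose exponentially small terms record $RD$ at successively higher concentrations. When $c^*$ is finite, the singularity of the law at $c^*$ determines $RD$ near the leading edge, and analytic continuation in $c$ determines the rest.

No more can be recovered from wavespeeds, since (2) involves $R$ and $D$ only through their product. A single wave profile supplies the missing information. Once $f$ is known, so is $P$, and then $D=P/|du/dz|$ and $R=f/D$.

Several extensions remain open. When $f(0)$ is zero or infinite, our proof needs a convergent expansion at $u=0$, with integer exponents if $q_0=1$. We do not know whether smoothness alone suffices. We have also assumed exact data, and Theorem 2 indicates that recovery at high concentrations from fast waves is very sensitive to error. Stability estimates, and sign-changing kinetics of Allee type, are natural next problems.
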